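\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gn}{\mathfrak n}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gI}{\mathfrak I}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\wth}{\widetilde{\mathfrak h}}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cA}{\mathcal A}
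\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathscr D}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tI}{\mathtt I}
\newcommand{\af}{\mathrm{af}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{\mathsf{ch}}
\DeclareMathOperator{\gdim}{\mathsf{gdim}}

\title{Weyl filtrations of integrable representations\\
via a root of the determinant bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato and Loktev showed that an integrable highest weight module of an
untwisted affine Lie algebra is filtered by global Weyl modules of the
current algebra. We give a short proof, uniform in the type and the level.
We observe that a local Weyl module is dual to the space of sections of a
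root of the determinant bundle on an orbit in the affine Grassmannian.
The required vanishing of extensions then follows from the
Kawamata--Viehweg theorem.
\end{abstract}

\section*{Introduction}

Let $\tg$ be the untwisted affine Kac--Moody algebra of a complex simple
Lie algebra $\g=\gn^-\oplus\h\oplus\gn$, and regard the current algebra
$\g[z]$ as its non-positive part. To a dominant weight $\mu$,
Chari--Pressley \cite{CP01} attached a global Weyl module $W(\mu)$ and a
finite-dimensional local Weyl module $W(\mu,0)$ of $\g[z]$. By the BGG
reciprocity of Chari--Ion \cite{CI15}, projective $\g[z]$-modules are
filtered by global Weyl modules. An integrable highest weight module
$L_k(\la)$ of level $k$ is a quotient of a projective module, and it
inherits this property:

\begin{fthm}[Kato--Loktev \cite{KL19}]\label{fmain}
For every $\g$ and every level $k\ge0$, each integrable module $L_k(\la)$
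has a filtration by global Weyl modules of $\g[z]$. The graded multiplicity
of $W(\mu)$ is the graded dimension of the weight $\mu$ part of
$L_k(\la)/(\gn^-[z]+z\h[z])L_k(\la)$.
\end{fthm}

The argument in the arXiv version of \cite{KL19} starts from the structure
of the Demazure modules of semi-infinite flag varieties \cite{Kat18}. It
then uses the parabolic BGG resolution, the Kac--Kazhdan theorem, an analysis
of extensions between Verma modules, and a homological criterion for Weyl
filtrations. Kodera's appendix to that paper treats level one in type
$\mathsf{ADE}$ by free fields. Kato \cite{Kat22} later obtained finer
filtrations by an induction on the level, in a setting that includes type
$\mathsf{ADE}$ but not the remaining untwisted types.

Our proof rests on the following description of local Weyl modules. Let
$\Gr^\beta$ be the orbit of the current group in the affine Grassmannian
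attached to a dominant element $\beta$ of the coroot lattice.

\begin{fthm}\label{froot}
Let $\mu$ be a dominant weight and let $N$ be sufficiently divisible. The
determinant bundle on $\Gr^{N\mu}$ has an $N$-th root $\cA$ with
$H^0(\Gr^{N\mu},\cA)\cong W(\mu,0)^*$.
\end{fthm}

The root need not extend to a line bundle on the closure of the orbit, but
on a Bott--Samelson resolution its sections are those of the round-down of a
nef $\Q$-divisor. Thus $W(\mu,0)$ behaves like a Demazure module of level
$1/N$. For $k\ge 1$, the inequality $k\ge1/N$ is the positivity needed to
apply the Kawamata--Viehweg theorem. The resulting vanishing splits all
extensions of a local Weyl module by $L_k(\la)$, and a comparison of
characters gives Theorem \ref{fmain}. Beyond standard facts on Kac--Moody
algebras and their flag varieties, we quote the finite-dimensionality of
$W(\mu,0)$, the character form of the BGG reciprocity (which \cite{KL19} also
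assumes), and the Kawamata--Viehweg theorem. No result of \cite{KL19} is used.

Several ideas are borrowed. Vanishing theorems for Bott--Samelson varieties
of concatenated words are the tool of Kumar \cite{Kum88} and Mathieu
\cite{Mat89} in their proofs of the PRV conjecture. The perturbation of the
boundary in Lemma \ref{van} is a familiar one, see \cite[\S2.3]{Bri05} and
\cite{AS14}. The functors in \S\ref{split} go back to Joseph \cite{Jos85}
and Mathieu \cite{Mat89}. The character estimate in Lemma \ref{est} is the
method of \cite{BCM12,BBCKL14}. The closest relatives of Theorem \ref{froot}
are the identification of $W(\mu,0)$ with a level one Demazure module in type
$\mathsf{ADE}$ \cite{CL06,FL07}, and Naoi's Demazure filtration of $W(\mu,0)$
in the other types \cite{Nao12}. We do not use these results, except insofar
as they underlie \cite{CI15}. We have not found Theorem \ref{froot}, or its
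application by rounding, in the literature.

Section one fixes the notation and records the quoted results. Section two
proves Theorem \ref{froot} and restates it on a Bott--Samelson variety.
Section three deduces Theorem \ref{fmain}.

\section{Preliminaries}\label{prelim}

We work over $\C$. For a graded vector space $M$, we write
$\gdim M=\sum_n q^n\dim M_n$.

\subsection{Affine Lie algebras and their groups}

Our references are \cite{Kac90,Kum02}. Let $G$ be the simply connected group
of $\g$, and let $P\supset P_+$ be the sets of integral and dominant weights.
The invariant form, normalized so that long roots have square length $2$,
embeds the coroot lattice $Q^\vee$ into $P$. Let $V(\mu)$ be the simple
$\g$-module of highest weight $\mu\in P_+$. We put
\[
\tg=\g[\xi,\xi^{-1}]\oplus\C K\oplus\C d,\qquad
\wth=\h\oplus\C K\oplus\C d,\qquad z=\xi^{-1},
\]
where $[d,x\otimes\xi^n]=n\,x\otimes\xi^n$. The Chevalley generators are
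$e_i,f_i$ ($i\in\tI_\af=\tI\cup\{0\}$), and the weight lattice is
$\widetilde P=P\oplus\Z\La_0\oplus\Z\delta$. Let $\rho$ be the sum of the
fundamental weights of $\tg$. If $\la+k\La_0$ is dominant, then $L_k(\la)$
denotes the integrable module with this highest weight. Up to a shift of $d$,
every integrable highest weight module is of this form.

We need the subalgebras
\[
\gI=\wth\oplus\gn\oplus\xi\g[\xi],\qquad
\gI(i)=\gI\oplus\C f_i,\qquad \gp=\wth+\g[\xi],
\]
\[
\ga=\gn[\xi]\oplus\xi\h[\xi],\qquad \ga^-=\gn^-[z]\oplus z\h[z].
\]
The anti-involution $\theta$ of $\tg$ that fixes $\wth$ and exchanges $e_i$
with $f_i$ sends $\g[\xi]$ to $\g[z]$ and $\ga$ to $\ga^-$.

Let $\bI$, $\bI(i)$, $\bP$ be the subgroups of the Kac--Moody group
corresponding to $\gI$, $\gI(i)$, $\gp$. A \emph{module} over one of these
groups is always finite-dimensional and algebraic. This is the same as a
finite-dimensional module over the corresponding Lie algebra that is
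$\wth$-semisimple with weights in $\widetilde P$. We write $\C_\La$ for the
$\bI$-module given by $\La\in\widetilde P$. The characters $\La_0$ and
$\delta$ extend to $\bP$.

\begin{lem}\label{sl2}
Let $M,M'$ be sums of finite-dimensional modules of
$\mathfrak{sl}(2)=\langle e,h,f\rangle$, and let $\varphi:M\to M'$ be a linear
map of $h$-weight $m$ commuting with $e$. If $m<0$, then $\varphi=0$. If
$m=0$, then $\varphi$ commutes with $f$.
\end{lem}

\begin{proof}
We may assume that $M$ and $M'$ are finite-dimensional. Then $\varphi$ is a
vector of weight $m$ killed by $e$ in the finite-dimensional module
$\Hom_\C(M,M')$.
\end{proof}

\subsection{Representations of current algebras}

A \emph{graded} $\g[z]$-module is a module $M=\bigoplus_{n\ge0}M_n$ with
$\dim M_n<\infty$ and $(\g\otimes z^m)M_n\subset M_{n+m}$. We write $M^\mu$
for its $\h$-weight spaces and put $\ch M=\sum_\mu e^\mu\gdim M^\mu$.
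For $\la\in P_+$, let $P(\la)=U(\g[z])\otimes_{U(\g)}V(\la)$. The module
$L_k(\la)$, graded by $-d$, is a quotient of $P(\la)$.

The global Weyl module $W(\mu)$ is the largest quotient of $P(\mu)$ all of
whose weights are $\le\mu$. By the PBW theorem, a homogeneous vector of weight
$\mu$ in a graded module generates a quotient of a shift of $W(\mu)$ as soon
as $\gn[z]$ kills it. A \emph{filtration by global Weyl modules} of $M$ is a
chain of graded submodules $M=F^1\supset F^2\supset\cdots$ with zero
intersection in which each $F^j/F^{j+1}$ is a direct sum of shifts of global
Weyl modules.

The local Weyl module $W(\mu,0)$ is obtained from $W(\mu)$ by imposing that
$z\h[z]$ kills the highest weight generator. It is finite-dimensional
\cite{CP01}. Let $[W(\mu,0):V(\la)]_q$ be the graded multiplicity of $V(\la)$
in it.

\begin{thm}[Chari--Ion \cite{CI15}]\label{rec}
For each $\la\in P_+$, we have
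\[
\ch P(\la)=\sum_{\mu\in P_+}[W(\mu,0):V(\la)]_q\,\ch W(\mu).
\]
\end{thm}

Renaming $z$ as $\xi$ turns $W(\mu,0)$ into a $\bP$-module $W_\mu$, with
$K=0$ and $d$ acting as the degree. Its generator $\bu$ has weight $\mu$. For
every $\bP$-module $M$, evaluation at $\bu$ gives
\begin{equation}\label{univ}
\Hom_\gp(W_\mu,M)=\{x\in M\mid x\text{ has $\wth$-weight }\mu,\ \ga x=0\}.
\end{equation}

\subsection{Bott--Samelson varieties}

For a word $\bi=(i_1,\dots,i_n)$ in $\tI_\af$, reduced or not, we have the
smooth projective variety
\[
Z(\bi)=\bI(i_1)\times^{\bI}\cdots\times^{\bI}\bI(i_n)/\bI .
\]
An $\bI$-module $M$ defines a vector bundle $\cE_\bi(M)$ on it, and we put
$\cL_\bi(\La)=\cE_\bi(\C_{-\La})$. We write line bundles additively when we
regard them as $\Q$-divisor classes. The following facts are in
\cite[Chapter VII and \S8.1]{Kum02}.
\begin{itemize}
\item[(Z1)] Let $Z_j$ be the locus where the $j$-th factor lies in $\bI$. Then
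$\partial Z(\bi)=\sum_jZ_j$ is a simple normal crossing divisor. Dropping the
last factor is a $\mathbb P^1$-bundle with section $Z_n$, and the other $Z_j$
are pulled back from its base.
\item[(Z2)] The bundle $\cL_\bi(\La)$ is globally generated if $\La$ is
dominant, and $\cL_\bi(\delta)$ is trivial if we forget the group action.
\item[(Z3)] The canonical class is
$\omega_{Z(\bi)}=-\partial Z(\bi)-\cL_\bi(\rho)$
\cite[Proposition 8.1.2]{Kum02}.
\end{itemize}

\begin{thm}[Kawamata--Viehweg, see {\cite[Theorem 9.1.18]{Laz04}}]\label{KV}
Let $\cM$ be a line bundle on a smooth projective variety $Z$. Let $B$ be a
$\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$.
If $\cM-\omega_Z-B$ is ample, then $H^p(Z,\cM)=0$ for $p>0$.
\end{thm}

\begin{lem}\label{van}
Let $C$ be a $\Q$-divisor supported on $\partial Z(\bi)$, and let $\cN$ be a
line bundle such that $C+\cN$ is nef. Then
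$H^p(Z(\bi),\cO(\lfloor C\rfloor)\otimes\cN)=0$ for $p>0$.
\end{lem}

\begin{proof}
By (Z1) and induction on $n$, the divisor $H=\sum_ja_jZ_j$ is ample for
$a_1\gg\cdots\gg a_n>0$. For small rational $\epsilon>0$, all coefficients of
$B=\partial Z(\bi)-(C-\lfloor C\rfloor)-\epsilon H$ lie in $(0,1)$. By (Z3),
\[
\lfloor C\rfloor+\cN-\omega_{Z(\bi)}-B=(C+\cN)+\cL_\bi(\rho)+\epsilon H .
\]
This class is ample by (Z2), so Theorem \ref{KV} applies.
\end{proof}

\section{The geometric realization of local Weyl modules}\label{geom}

Let $\Gr\subset\mathbb P(L_1(0))$ be the affine Grassmannian, with determinant
bundle $\cO(1)$. For a dominant $\beta\in Q^\vee$, let $\bv_\beta\in L_1(0)$ be
an extremal vector of weight $\beta+\La_0-\frac12(\beta,\beta)\delta$, and put
$\Gr^\beta=\bP\cdot[\bv_\beta]$. We recall two standard facts, see
\cite[\S\S7.1, 13.2]{Kum02} and \cite[\S2.1]{Zhu17}.
\begin{itemize}
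\item[(G1)] The closure of $\Gr^\beta$ is a finite union of such orbits, and
$\dim\Gr^\beta=\sum_{\al>0}(\al,\beta)$. These dimensions are even, so the
boundary of $\Gr^\beta$ has codimension at least two.
\item[(G2)] There are a word $\bj$ and an $\bI$-equivariant birational
morphism $Z(\bj)\to\overline{\Gr^\beta}$ that pulls $\cO(1)$ back to
$\cL_\bj(\La_0)$. The complement of $\partial Z(\bj)$ is a single $\bI$-orbit.
\end{itemize}

Fix $\mu\in P_+$. Choose $N\ge1$ such that $\beta:=N\mu$ lies in $Q^\vee$ and
$(\al,\beta)$ exceeds the top degree of $W_\mu$ for every positive root $\al$
of $\g$ with $(\al,\mu)\ne0$. Put $m=\frac12(\beta,\beta)$.

Let $S\subset\bP$ be the stabilizer of $[\bv_\beta]$. The extremal vector
$\bv_\beta$ is killed by $\xi\h[\xi]$, and by exactly those real root vectors
whose root pairs non-negatively with its weight. Hence the Lie algebra of $S$
is (topologically) spanned by
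\begin{equation}\label{stab}
\wth,\qquad\ga,\qquad
\g_{-\al}\otimes\xi^s\quad(\al>0,\ s\ge(\al,\beta)).
\end{equation}
Loop rotation contracts $S$ onto $G_\mu\times(\C^\times)^2$, where
$G_\mu\subset G$ is the parabolic subgroup stabilizing the highest weight line
of $V(\mu)$. So $S$ is connected, and $\mu$ extends to a character of $S$. We
define $\cA=\bP\times^S\C_{-\mu}$. Since $S$ acts on $\bv_\beta$ by
$N\mu+\La_0-m\delta$, we have an equivariant isomorphism
\begin{equation}\label{root}
\cO(1)|_{\Gr^\beta}\cong\cA^{\otimes N}\otimes\C_{-\La_0+m\delta}.
\end{equation}

\begin{thm}[$=$ Theorem \ref{froot}]\label{sections}
We have $H^0(\Gr^\beta,\cA)\cong W_\mu^*$ as $\bP$-modules.
\end{thm}

\begin{proof}
Sections of $\cA$ are the regular functions $\psi$ on $\bP$ with
$\psi(gs)=\mu(s)\psi(g)$ for $s\in S$.

The root vectors $\g_{-\al}\otimes\xi^s$ in \eqref{stab} kill $\bu$. If
$(\al,\mu)\neq0$, this holds by the choice of $N$. If $(\al,\mu)=0$, then
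$\mu-\al$ is conjugate to $\mu+\al$ under the Weyl group, so it is not an
$\h$-weight of $W_\mu$. Thus $S$ acts on $\bu$ by $\mu$. As $\bu$ generates
$W_\mu$, the map $\phi\mapsto(g\mapsto\phi(g\bu))$ embeds $W_\mu^*$ into
$H^0(\Gr^\beta,\cA)$.

Conversely, $H^0(\Gr^\beta,\cA)$ is a union of $\bP$-modules $M$. Each $M^*$
is generated by the evaluation at $1\in\bP$, which has weight $\mu$ and is
killed by $\ga$. By \eqref{univ}, we get $\dim M\le\dim W_\mu$.
\end{proof}

Let $\bj$ be as in (G2). For a divisor $D$ supported on $\partial Z(\bj)$, we
let $\bI$ act on $\cO(D)$ through its action on rational functions.

\begin{cor}\label{round}
There are a divisor $D$ supported on $\partial Z(\bj)$, a weight
$\nu\in\widetilde P$, and $\bI$-equivariant isomorphisms
\begin{align}
\cL_\bj(\La_0)&\cong\cO(D)\otimes\C_{-N\nu-\La_0+m\delta},\label{divD}\\
W_\mu^*&\cong H^0\bigl(Z(\bj),\cO(\lfloor D/N\rfloor)\bigr)\otimes\C_{-\nu}.
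\label{floorD}
\end{align}
\end{cor}

\begin{proof}
Let $X$ be the normalization of $\overline{\Gr^\beta}$. The morphism in (G2)
factors through a proper birational morphism $Z(\bj)\to X$, and the complement
of $\Gr^\beta$ in $X$ has codimension at least two by (G1). Therefore
\begin{equation}\label{hartogs}
H^0(Z(\bj),\cL_\bj(\La_0))=H^0(X,\cO(1))=H^0(\Gr^\beta,\cO(1)).
\end{equation}
Choose an $\bI$-eigenvector $\tau\in H^0(\Gr^\beta,\cA)\cong W_\mu^*$, and call
its weight $-\nu$. By \eqref{root} and \eqref{hartogs}, $\tau^N$ is a regular
section of $\cL_\bj(\La_0)$, and it is an $\bI$-eigenvector of weight
$-N\nu-\La_0+m\delta$. Its divisor $D$ misses the open $\bI$-orbit, and
multiplication by $\tau^N$ gives \eqref{divD}.

For a non-zero rational function $\varphi$, we have
\begin{align*}
\operatorname{div}\varphi+\lfloor D/N\rfloor\ge0
&\iff N\operatorname{div}\varphi+D\ge0\\
&\iff(\varphi\tau)^N\text{ is regular on }Z(\bj)\\
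&\iff\varphi\tau\text{ is regular on }\Gr^\beta,
\end{align*}
where the last step uses \eqref{hartogs} and the smoothness of $\Gr^\beta$.
So multiplication by $\tau$, followed by Theorem \ref{sections}, gives
\eqref{floorD}.
\end{proof}

\section{The Weyl filtration}\label{wf}

For $\mu\in P_+$ and $k,n\in\Z$, we set
$W_\mu^{k,n}=W_\mu\otimes\C_{k\La_0-n\delta}$. This is a $\bP$-module.

\subsection{Cohomology vanishing}

\begin{prop}\label{H1}
If $k\ge1$, then $H^1\bigl(Z(\bi),\cE_\bi((W_\mu^{k,n})^*)\bigr)=0$ for every
word $\bi$.
\end{prop}

\begin{proof}
Take $N,\bj,D,\nu$ from \S\ref{geom}, and let $\bi\bj$ be the concatenated
word. The projection $\pi:Z(\bi\bj)\to Z(\bi)$ is the locally trivial
fibration associated with the $\bI$-variety $Z(\bj)$. So each
$\bI$-equivariant line bundle $\mathcal F$ on $Z(\bj)$ induces a line bundle
on $Z(\bi\bj)$, whose direct image is $\cE_\bi(H^0(Z(\bj),\mathcal F))$. Here
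$\cL_\bj(\La_0)$ induces $\cL_{\bi\bj}(\La_0)$, and $\cO\otimes\C_{-\La}$
induces $\pi^*\cL_\bi(\La)$. The components of $\partial Z(\bj)$ induce
distinct components of $\partial Z(\bi\bj)$, so $D$ induces a divisor
$\widetilde D$ supported there. Put
\[
\cN=\pi^*\cL_\bi(\nu+k\La_0-n\delta),\qquad
\cM=\cO(\lfloor\widetilde D/N\rfloor)\otimes\cN .
\]
By \eqref{floorD}, we have $\pi_*\cM=\cE_\bi((W_\mu^{k,n})^*)$. By
\eqref{divD} and (Z2), the class of $\widetilde D$ is
$\cL_{\bi\bj}(\La_0)-\pi^*\cL_\bi(N\nu+\La_0)$. Hence
\[
\frac1N\widetilde D+\cN=\frac1N\,\cL_{\bi\bj}(\La_0)
+\Bigl(k-\frac1N\Bigr)\pi^*\cL_\bi(\La_0),
\]
which is nef by (Z2). Lemma \ref{van} gives $H^1(Z(\bi\bj),\cM)=0$, and
$H^1(Z(\bi),\pi_*\cM)$ embeds into this group by the Leray spectral sequence.
\end{proof}

\subsection{Splitting of extensions}\label{split}

For an $\bI$-module $M$ and $i\in\tI_\af$, put
$\sD_iM=H^0(\bI(i)/\bI,\cE_{(i)}(M^*))^*$. This is an $\bI(i)$-module,
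generated by the image of a natural $\bI$-map $M\to\sD_iM$. By Frobenius
reciprocity, every $\bI$-map from $M$ to an $\bI(i)$-module factors through
$\sD_iM$. Iterating, we get
\begin{equation}\label{iter}
\sD_{i_n}\cdots\sD_{i_1}M=H^0(Z(\bi),\cE_\bi(M^*))^*,\qquad
\bi=(i_n,\dots,i_1).
\end{equation}
Fix a sequence $i_1,i_2,\dots$ in which each element of $\tI_\af$ occurs
infinitely often, and define
$\sD M=\varinjlim_n\sD_{i_n}\cdots\sD_{i_1}M$.

\begin{lem}\label{semisimple}
The action of $\gI$ on $\sD M$ extends, functorially in $M$, to a completely
reducible action of $\tg$.
\end{lem}

\begin{proof}
Fix $i$. The terms with $i_n=i$ are cofinal, they are $\bI(i)$-modules, and
the $\gI$-maps between them commute with $f_i$ by Lemma \ref{sl2}. So $\sD M$
is a union of $\bI(i)$-modules, functorially in $M$. The operators $e_i$,
$f_i$ and $\wth$ satisfy all defining relations of $\tg$
\cite[Theorem 9.11]{Kac90} that involve at most one of the $f$'s, because each
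of these holds in some $\gI(i)$. It follows that for $j\neq i$ and
$a=\langle\al_i^\vee,\al_j\rangle$, the operator
$(\operatorname{ad}f_i)^{1-a}f_j$ commutes with $e_i$ and has
$\al_i^\vee$-weight $a-2<0$. It vanishes by Lemma \ref{sl2}, which gives the
remaining relations.

Thus $\sD M$ is an integrable $\tg$-module generated by the image of $M$. It
therefore lies in the category $\cO$, and it is completely reducible by
\cite[\S10.7]{Kac90}.
\end{proof}

\begin{prop}\label{splits}
Let $L$ be an integrable module $L_k(\la)$ with $k\ge1$. Every exact sequence
of $\gI$-modules
\[
0\longrightarrow L\longrightarrow E\longrightarrow W_\mu^{k,n}
\longrightarrow0
\]
in which $E$ is a union of $\bI$-modules splits.
\end{prop}

\begin{proof}
Choose an $\bI$-module $E'\subset E$ that maps onto $W_\mu^{k,n}$, and put
$L'=E'\cap L$. By Proposition \ref{H1}, the map
$H^0(Z(\bi),\cE_\bi(E'^*))\to H^0(Z(\bi),\cE_\bi(L'^*))$ is surjective for
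every $\bi$. Hence $\sD L'\to\sD E'$ is injective by \eqref{iter}, and it has
a left inverse by Lemma \ref{semisimple}. Since $L$ is a union of
$\bI(i)$-modules for each $i$, the inclusion $L'\subset L$ factors through an
$\gI$-map $\sD L'\to L$. The composition
\[
r:E'\longrightarrow\sD E'\longrightarrow\sD L'\longrightarrow L
\]
restricts to the inclusion on $L'$. So $x\mapsto x-r(x)$ descends to a section
$W_\mu^{k,n}=E'/L'\to E$.
\end{proof}

\subsection{The main theorem}

For a graded $\g[z]$-module $M$ and $\mu\in P_+$, we define
$m_\mu(M)=\gdim\,(M/\ga^-M)^\mu$.

\begin{lem}[cf.\ \cite{BCM12,BBCKL14}]\label{est}
We have $\ch M\le\sum_{\mu\in P_+}m_\mu(M)\ch W(\mu)$ coefficientwise. If
equality holds, then $M$ has a filtration by global Weyl modules in which
$W(\mu)$ has graded multiplicity $m_\mu(M)$.
\end{lem}

\begin{proof}
List $P_+=\{\mu_1,\mu_2,\dots\}$ by non-decreasing norm, so that $\mu_j<\mu_l$
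implies $j<l$. Let $F^j\subset M$ be the submodule generated by the $M^{\mu_l}$
with $l\ge j$. Then $F^1=M$, and in any fixed degree $F^j$ vanishes for large
$j$.

The module $\overline M=M/F^{j+1}$ has no weight $>\mu_j$, since the dominant
conjugate of such a weight would be some $\mu_l$ with $l>j$. Hence
\[
\gn[z]\,\overline M{}^{\mu_j}=0,\qquad
(\ga^-\overline M)^{\mu_j}=z\h[z]\,\overline M{}^{\mu_j}.
\]
Lift a homogeneous basis of $(M/\ga^-M)^{\mu_j}$ to $M^{\mu_j}$. By the second
equality and the graded Nakayama lemma, the images of these vectors generate
$\overline M{}^{\mu_j}$ over $z\h[z]$. So they generate $F^j/F^{j+1}$ over
$\g[z]$. By the first equality, they define a surjection onto $F^j/F^{j+1}$
from a direct sum of shifts of $W(\mu_j)$ with graded multiplicity
$m_{\mu_j}(M)$. Summing over $j$ gives the inequality, and equality forces
each of these surjections to be bijective.
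\end{proof}

\begin{thm}[$=$ Theorem \ref{fmain}]\label{main}
Each integrable module $L=L_k(\la)$ has a filtration by global Weyl modules in
which $W(\mu)$ has graded multiplicity $m_\mu(L)$.
\end{thm}

\begin{proof}
If $k=0$, then $L=\C=W(0)$. Assume that $k\ge1$.

For a graded $\g[z]$-module $M$, put $M^\#=\bigoplus_nM_n^*$. Let
$x\in\g[\xi]$ act on it by the transpose of $\theta(x)$, let $K$ act by $k$,
and let $d$ act on $M_n^*$ by $-n$. Then $M^\#$ is a union of $\bP$-modules,
and the contravariant form gives $L^\#\cong L$. The dual of
$(M/\ga^-M)^\mu_n$ is the space of vectors of weight $\mu+k\La_0-n\delta$ in
$M^\#$ killed by $\ga$. Thus \eqref{univ} gives
\begin{equation}\label{mhom}
m_\mu(M)=\sum_nq^n\dim\Hom_\gp(W_\mu^{k,n},M^\#).
\end{equation}
By Lemma \ref{sl2}, we may replace $\Hom_\gp$ by $\Hom_\gI$ here.

The module $P(\la)^\#$ is coinduced from $V(\la)$, so
$\Hom_\gp(W_\mu^{k,n},P(\la)^\#)=\Hom_\g(W(\mu,0)_n,V(\la))$. Therefore
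$m_\mu(P(\la))=[W(\mu,0):V(\la)]_q$.

Let $R$ be the kernel of $P(\la)\to L$, so that
\[
0\longrightarrow L\longrightarrow P(\la)^\#\longrightarrow R^\#
\longrightarrow0
\]
is exact. Its pullback along any $\gI$-map $W_\mu^{k,n}\to R^\#$ splits by
Proposition \ref{splits}. Hence the sequence stays exact under
$\Hom_\gI(W_\mu^{k,n},-)$, and \eqref{mhom} yields
\[
m_\mu(L)+m_\mu(R)=m_\mu(P(\la))=[W(\mu,0):V(\la)]_q .
\]
Now Lemma \ref{est} and Theorem \ref{rec} give
\[
\ch P(\la)=\ch L+\ch R\le\sum_{\mu\in P_+}\bigl(m_\mu(L)+m_\mu(R)\bigr)
\ch W(\mu)=\ch P(\la).
\]
So the inequality of Lemma \ref{est} is an equality for $L$, which proves the
theorem.
\end{proof}

\begin{rem}
{\bf 1)} Each $m_\mu(L)$ is a polynomial, being bounded by
$[W(\mu,0):V(\la)]_q$. So the filtration can be refined to one in which every
quotient is a shift of a single global Weyl module.
{\bf 2)} Let $w_0$ be the longest element of the Weyl group. The module
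$W(-w_0\mu,0)$ is the universal $\g$-integrable module generated by a vector of
weight $-\mu$ killed by $\ga^-$. Hence $(L/\ga^-L)^\mu$ is the space of
$\g[z]$-coinvariants of $W(-w_0\mu,0)\otimes L$, and $m_\mu(L)$ is the
level-restricted Kostka polynomial as defined in \cite[\S3]{KL19}. Its
description by crystals in \cite[\S5]{KL19} is a separate result, which we do
not reprove.
\end{rem}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AS14} D.~Anderson and A.~Stapledon, Schubert varieties are log Fano
over the integers, \emph{Proc. Amer. Math. Soc.} 142 (2014); arXiv:1203.6678.

\bibitem{BBCKL14} M.~Bennett, A.~Berenstein, V.~Chari, A.~Khoroshkin and
S.~Loktev, Macdonald polynomials and BGG reciprocity for current algebras,
\emph{Selecta Math.} 20 (2014); arXiv:1207.2446.

\bibitem{BCM12} M.~Bennett, V.~Chari and N.~Manning, BGG reciprocity for
current algebras, \emph{Adv. Math.} 231 (2012); arXiv:1106.0347.

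\bibitem{Bri05} M.~Brion, Lectures on the geometry of flag varieties, in
\emph{Topics in cohomological studies of algebraic varieties}, Birkh\"auser,
2005; arXiv:math/0410240.

\bibitem{CI15} V.~Chari and B.~Ion, BGG reciprocity for current algebras,
\emph{Compos. Math.} 151 (2015); arXiv:1307.1440.

\bibitem{CL06} V.~Chari and S.~Loktev, Weyl, Demazure and fusion modules for
the current algebra of $\mathfrak{sl}_{r+1}$, \emph{Adv. Math.} 207 (2006).

\bibitem{CP01} V.~Chari and A.~Pressley, Weyl modules for classical and
quantum affine algebras, \emph{Represent. Theory} 5 (2001).

\bibitem{FL07} G.~Fourier and P.~Littelmann, Weyl modules, Demazure modules,
KR-modules, crystals, fusion products and limit constructions,
\emph{Adv. Math.} 211 (2007).

\bibitem{Jos85} A.~Joseph, On the Demazure character formula,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985).

\bibitem{Kac90} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third
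edition, Cambridge University Press, 1990.

\bibitem{Kat18} S.~Kato, Demazure character formula for semi-infinite flag
varieties, \emph{Math. Ann.} 371 (2018).

\bibitem{Kat22} S.~Kato, Higher level BGG reciprocity for current algebras,
arXiv:2207.07447.

\bibitem{KL19} S.~Kato and S.~Loktev, A Weyl module stratification of
integrable representations (with an appendix by R.~Kodera),
\emph{Comm. Math. Phys.} 368 (2019); arXiv:1712.03508. Section numbers refer
to the arXiv version.

\bibitem{Kum88} S.~Kumar, Proof of the Parthasarathy--Ranga Rao--Varadarajan
conjecture, \emph{Invent. Math.} 93 (1988).

\bibitem{Kum02} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and
representation theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II},
Springer, 2004.

\bibitem{Mat89} O.~Mathieu, Construction d'un groupe de Kac--Moody et
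applications, \emph{Compos. Math.} 69 (1989).

\bibitem{Nao12} K.~Naoi, Weyl modules, Demazure modules and finite crystals
for non-simply laced type, \emph{Adv. Math.} 229 (2012); arXiv:1012.5480.

\bibitem{Zhu17} X.~Zhu, An introduction to affine Grassmannians and the
geometric Satake equivalence, in \emph{Geometry of moduli spaces and
representation theory}, IAS/Park City Math. Ser. 24, 2017.

\end{thebibliography}}

\end{document}
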